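\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}

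\title[Purity without the Auslander condition]{Pure minimal injective resolutions without the Auslander condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gottesman, Kl\'asz, Kleinau and Marczinzik determined which Auslander regular algebras, and which incidence algebras of distributive lattices, have a pure minimal injective coresolution. We remove both hypotheses. We characterise purity for all finite dimensional Iwanaga-Gorenstein algebras, and we classify all finite lattices whose incidence algebra has this property. In particular we prove their conjecture that such a lattice is distributive: distributivity is in fact equivalent to purity of the term in degree one alone. We also answer their question whether purity implies Auslander regularity. It does in global dimension at most two, and there are counterexamples in every larger global dimension. One of them is the incidence algebra of a poset with sixteen elements.
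\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be a finite dimensional algebra over a field $K$. Assume that $A$ is \emph{Iwanaga-Gorenstein}, that is, of finite injective dimension on both sides, and let
\begin{equation}\label{eq:cores}
0 \rightarrow A \rightarrow I^0 \rightarrow I^1 \rightarrow \cdots \rightarrow I^d \rightarrow 0
\end{equation}
be the minimal injective coresolution of the regular right module. For a commutative Gorenstein ring, Bass \cite{B} showed that the $i$-th term of this coresolution is built from the primes of height $i$. This fact has two well-known non-commutative counterparts. The first is the Auslander condition: $A$ is \emph{Auslander-Gorenstein} if $\pdim I^i\leq i$ for all $i$, and \emph{Auslander regular} if moreover its global dimension is finite. The second is due to Ajitabh, Smith and Zhang \cite{ASZ,ASZ2}. It uses the \emph{grade} of a module $X$, which is $\grade X=\inf\{i\geq 0\mid \Ext^i_A(X,A)\neq 0\}$.

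\begin{definition}
A module is \emph{$i$-pure} if all its non-zero submodules have grade $i$. An Iwanaga-Gorenstein algebra has a \emph{pure minimal injective coresolution} if $I^i$ is $i$-pure for every $i$.
\end{definition}

Gottesman, Kl\'asz, Kleinau and Marczinzik \cite{GKKM} began the study of this notion for finite dimensional algebras. Call $X$ \emph{perfect} if $\grade X=\pdim X$. Their first main theorem says that an Auslander regular algebra has a pure minimal injective coresolution exactly when its simple and its indecomposable injective modules are perfect. Their second main theorem treats incidence algebras of distributive lattices, which are Auslander regular by a theorem of Iyama and Marczinzik \cite{IM}. There purity holds exactly for the lattices of order ideals of \emph{upward-linear} posets, the posets in which no element has two upper covers.

Both theorems depend on the Auslander condition. It is asked in \cite[Question 3.10]{GKKM} whether purity implies this condition for algebras of finite global dimension. For lattices this is stated there as a conjecture, which was checked for lattices with at most ten elements. In this article we extend both theorems beyond the Auslander condition, prove the conjecture and answer the question.

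For a simple module $S$ we write $g(S)=\grade S$. We denote by $\nabla(S)$ the largest submodule of the injective envelope $I(S)$ that contains $S$ and for which all composition factors of $\nabla(S)/S$ have grade greater than $g(S)$. Our first main result reduces purity to a statement about finitely many modules.

\begin{theorem}\label{thm:A}(Theorem \ref{thm:criterion})
An Iwanaga-Gorenstein algebra $A$ has a pure minimal injective coresolution if and only if the following hold for all simple modules $S$ and $T$:
\begin{enumerate}
\item[(P1)] $\Ext^j_A(S,A)=0$ for $j\neq g(S)$.
\item[(P2)] If $\Ext^1_A(T,S)\neq 0$, then $g(T)\geq g(S)$.
\item[(P3)] $\grade \nabla(S)=g(S)$.
\end{enumerate}
\end{theorem}

Condition (P3) is automatic for Auslander-Gorenstein algebras. In this way we recover the first main theorem of \cite{GKKM} and extend it to infinite global dimension. We also see that in this case only the simple modules need to be examined (Corollary \ref{cor:AG}).

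Our second main result proves the conjecture of \cite{GKKM} in a stronger form and completes the classification for lattices.

\begin{theorem}\label{thm:B}(Theorems \ref{thm:distributive} and \ref{thm:lattices})
Let $A=KL$ be the incidence algebra of a finite lattice $L$.
\begin{enumerate}
\item $I^1$ is $1$-pure if and only if $L$ is distributive.
\item $A$ has a pure minimal injective coresolution if and only if $L$ is the lattice of order ideals of an upward-linear poset. It suffices to test purity on $I^1$ and $I^2$.
\end{enumerate}
\end{theorem}

For general algebras a positive answer was expected in \cite{GKKM}. Our third main result shows that the answer is negative and finds the exact dimension where it changes.

\begin{theorem}\label{thm:C}(Theorems \ref{thm:low} and \ref{thm:counter})
Let $K$ be any field.
\begin{enumerate}
\item An Iwanaga-Gorenstein algebra of selfinjective dimension at most two with a pure minimal injective coresolution is Auslander-Gorenstein.
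\item For every $n\geq 3$ there is a connected $K$-algebra of global dimension $n$ that has a pure minimal injective coresolution and is not Auslander regular. For $n\geq 4$ it can be chosen to be the incidence algebra of a poset.
\end{enumerate}
\end{theorem}

Two recent articles are close to our work. Kl\'asz, Kleinau, Marczinzik and Marquardt \cite{KKMM} gave a short proof that a lattice with Auslander-Gorenstein incidence algebra is distributive. They show that its irreducible elements are prime, and we use the same classical test for distributivity in Theorem \ref{thm:B}. They also showed that Iyama's diagonal Auslander regular property is not left-right symmetric, and Wang, Huang and Liu \cite{WHL} gave another example of this asymmetry. Our example of global dimension three is a small modification of the Auslander regular algebra in \cite{WHL}. None of our proofs uses a computer.

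\section{Preliminaries}
Algebras are finite dimensional over $K$. Modules are finitely generated right modules unless we say otherwise, and $D=\Hom_K(-,K)$. Throughout, $A$ is Iwanaga-Gorenstein with minimal injective coresolution \eqref{eq:cores}, and $d$ is its selfinjective dimension. We put
\[Z^i=\ker(I^i\rightarrow I^{i+1}),\]
so that $Z^0\cong A$ and $Z^1\cong I^0/A$. The following facts will be used without further comment.

\begin{lemma}\label{lem:standard}
Let $S$ be a simple $A$-module.
\begin{enumerate}
\item $\Ext^i_A(S,A)\neq 0$ if and only if $I(S)$ is a direct summand of $I^i$.
\item The grade $g(S)$ is finite. Hence $I(S)$ is a direct summand of $I^{g(S)}$.
\item Injective modules have projective dimension at most $d$. A non-zero module $X$ of finite projective dimension $p$ satisfies $\Ext^p_A(X,A)\neq 0$. In particular, if the global dimension of $A$ is finite, then it equals $d$.
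\end{enumerate}
\end{lemma}
\begin{proof}
See \cite[Corollary 2.5.4]{Ben} for (1) and \cite[Lemma 2.2]{KMT} for (2). In (3), $\pdim DA$ is the injective dimension of the regular left module, which is $d$. The last map in a minimal projective resolution of $X$ does not split, and this gives the second claim.
\end{proof}

Let $\Ccal_i$ be the class of modules all of whose composition factors have grade at least $i$. It is closed under submodules, factor modules and extensions. Thus every module has a largest submodule in $\Ccal_i$.

\begin{lemma}\label{lem:cycles}
If $X\in\Ccal_i$, then $\grade X\geq i$ and $\Ext^i_A(X,A)\cong\Hom_A(X,Z^i)$.
\end{lemma}
\begin{proof}
Simple submodules of $I^j$ have grade at most $j$. So $\Hom_A(X,I^j)=0$ for $j<i$, and both claims follow by applying $\Hom_A(X,-)$ to \eqref{eq:cores}.
\end{proof}

\begin{theorem}\label{thm:AGfacts}
Let $A$ be Auslander-Gorenstein.
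\begin{enumerate}
\item \cite[Appendix IV, Proposition 2.3]{Bj} The grade of a non-zero module is the minimum of the grades of its composition factors.
\item \cite[Theorem 1.1]{KMT} Every simple module $S$ satisfies $\pdim I(S)=g(S)$.
\end{enumerate}
\end{theorem}

For a quiver algebra we write $S(x)$, $P(x)$ and $I(x)$ for the simple, projective and injective module at a vertex $x$. The module $P(x)$ is spanned by the paths starting at $x$. Hence $\Ext^1_A(S(x),S(y))\neq 0$ exactly when there is an arrow $x\rightarrow y$. For a set $C$ of vertices, $K[C]$ denotes the representation with $K$ at the vertices in $C$, zero elsewhere, and the identity on every arrow with both ends in $C$. We use this notation only when $K[C]$ satisfies the relations.

The \emph{incidence algebra} $K\Pcal$ of a finite poset $\Pcal$ has an arrow $x\rightarrow y$ whenever $y$ covers $x$, and all parallel paths are identified. Its quiver is acyclic, so its global dimension is finite. With $\up x=\{z\mid z\geq x\}$ and $\down x=\{z\mid z\leq x\}$ we have $P(x)=K[\up x]$ and $I(x)=K[\down x]$. These are the conventions of \cite{IM,GKKM}. We need the following results from those articles.

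\begin{theorem}\label{thm:known}
Let $L$ be a finite distributive lattice.
\begin{enumerate}
\item \cite{IM} The algebra $KL$ is Auslander regular, and $\grade S(x)$ is the number of elements covering $x$.
\item \cite[Theorem 1.3]{GKKM} The minimal injective coresolution of $KL$ is pure exactly when $L$ is the lattice of order ideals of an upward-linear poset.
\item \cite[Corollary 1.4]{GKKM} The minimal injective coresolutions of $KL$ and $(KL)^{op}$ are both pure exactly when $L$ is the lattice of divisors of a natural number.
\end{enumerate}
\end{theorem}

\section{Pure Iwanaga-Gorenstein algebras}
In this section we prove Theorem \ref{thm:A}. By definition, $\nabla(S)/S$ is the largest submodule of $I(S)/S$ that lies in $\Ccal_{g(S)+1}$. We begin by reformulating conditions (P2) and (P3).

\begin{lemma}\label{lem:P2}
Condition {\rm(P2)} holds if and only if $I(S)\in\Ccal_{g(S)}$ for every simple module $S$.
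\end{lemma}
\begin{proof}
If $\Ext^1_A(T,S)\neq 0$, then $T$ is a composition factor of $I(S)$. This gives one direction.

Now assume (P2), and let $Y$ be the largest submodule of $I(S)$ in $\Ccal_{g(S)}$. It contains $S$. If $Y\neq I(S)$, choose $Y\subset Y'\subseteq I(S)$ with $T=Y'/Y$ simple. Then $g(T)<g(S)$ by maximality of $Y$. Applying (P2) to the composition factors of $Y$ gives $\Ext^1_A(T,Y)=0$. Hence $Y'\cong Y\oplus T$, which is impossible because $I(S)$ has a simple socle.
\end{proof}

\begin{lemma}\label{lem:P3}
Assume {\rm(P1)}, and let $S$ be simple of grade $i$. Then $\grade\nabla(S)=i$ if and only if $\nabla(S)$ embeds in $Z^i$.
\end{lemma}
\begin{proof}
We have $\nabla(S)\in\Ccal_i$. By Lemma \ref{lem:cycles}, its grade is $i$ exactly when there is a non-zero map $f\colon\nabla(S)\rightarrow Z^i$. If such an $f$ were not injective, it would vanish on $S$, and its image would lie in $\Ccal_{i+1}$. But all simple submodules of $Z^i$ have grade $i$. So $f$ is injective.
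\end{proof}

The next lemma takes over the role that the Auslander condition plays in \cite{GKKM}.

\begin{lemma}\label{lem:filtration}
Assume {\rm(P1)} and {\rm(P3)}. Let $X\in\Ccal_i$ have no non-zero submodule in $\Ccal_{i+1}$. Then $X$ has a finite filtration whose factors embed in $Z^i$.
\end{lemma}
\begin{proof}
We use induction on the length of $X$, and we may assume $X\neq 0$. All simple submodules of $X$ have grade $i$. Choose one of them, say $S$, and let $Y/S$ be the largest submodule of $X/S$ in $\Ccal_{i+1}$.

A simple submodule of $Y$ other than $S$ would embed in $Y/S$, which its grade forbids. So $\soc Y=S$, and therefore $Y$ embeds in $\nabla(S)$. By Lemma \ref{lem:P3} it embeds in $Z^i$. The module $X/Y$ lies in $\Ccal_i$, and by the choice of $Y$ it has no non-zero submodule in $\Ccal_{i+1}$. So the induction hypothesis applies to it.
\end{proof}

\begin{theorem}\label{thm:criterion}
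For an Iwanaga-Gorenstein algebra $A$ the following are equivalent:
\begin{enumerate}
\item $A$ has a pure minimal injective coresolution.
\item $A$ satisfies {\rm(P1)}, {\rm(P2)} and {\rm(P3)}.
\item $A$ satisfies {\rm(P1)}, and $\grade X=\grade\soc X$ for every non-zero module $X$.
\end{enumerate}
In this case the grade of a non-zero module is the minimum of the grades of its composition factors.
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$: If $\Ext^j_A(S,A)\neq 0$, then $S$ embeds in $I^j$, so $g(S)=j$. This is (P1). The module $I(S)$ is a summand of $I^{g(S)}$ and hence $g(S)$-pure. This gives (P3).

For (P2), let $0\rightarrow S\rightarrow X\rightarrow T\rightarrow 0$ be a non-split exact sequence. Then $X$ embeds in $I(S)$, so $\grade X=g(S)$. For $j<g(S)$ the outer terms of the exact sequence
\[\Ext^{j-1}_A(S,A)\rightarrow\Ext^j_A(T,A)\rightarrow\Ext^j_A(X,A)\]
vanish. Thus $g(T)\geq g(S)$.

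$(2)\Rightarrow(3)$: Let $X\neq 0$, and let $i$ be the least grade of a composition factor of $X$. Let $Y$ be the largest submodule of $X$ in $\Ccal_{i+1}$. Then $X/Y$ is non-zero and satisfies the hypothesis of Lemma \ref{lem:filtration}. The top non-zero factor of the resulting filtration gives a non-zero map $X\rightarrow Z^i$. By Lemma \ref{lem:cycles} we get $\grade X=i$. This proves the last statement of the theorem.

Since $X$ embeds in the injective envelope of its socle, Lemma \ref{lem:P2} shows that some simple submodule of $X$ has grade $i$. Hence $\grade\soc X=i$ as well.

$(3)\Rightarrow(1)$: By (P1), the socle of a non-zero submodule of $I^i$ is a sum of simple modules of grade $i$. So the submodule has grade $i$.
\end{proof}

\begin{corollary}\label{cor:AG}
For an Auslander-Gorenstein algebra $A$ the following are equivalent:
\begin{enumerate}
\item $A$ has a pure minimal injective coresolution.
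\item $A$ satisfies {\rm(P1)} and {\rm(P2)}.
\item $A$ satisfies {\rm(P1)}, and all indecomposable injective modules are perfect.
\end{enumerate}
\end{corollary}
\begin{proof}
Condition (P3) follows from Theorem \ref{thm:AGfacts}(1), so (1) and (2) are equivalent. Both parts of that theorem together show that $I(S)$ is perfect exactly when $I(S)\in\Ccal_{g(S)}$. Now apply Lemma \ref{lem:P2}.
\end{proof}

In finite global dimension, (P1) says that all simple modules are perfect. In that case the equivalence of (1) and (3) is \cite[Theorem 1.2]{GKKM}. For a quiver algebra, (2) then says that the simple modules are perfect and that their projective dimensions weakly decrease along arrows.

The following form of the criterion will be convenient in examples.

\begin{corollary}\label{cor:test}
Assume {\rm(P1)} and {\rm(P2)}. Suppose that each simple module $S$ has one of the following properties:
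\begin{enumerate}
\item[(a)] $I(S)$ is the last non-zero term in the minimal injective coresolution of an indecomposable projective module.
\item[(b)] Every simple module $T$ with $\Ext^1_A(T,S)\neq 0$ has grade $g(S)$.
\end{enumerate}
Then $A$ has a pure minimal injective coresolution.
\end{corollary}
\begin{proof}
We check (P3). In case (a) that last term lies in degree $g(S)$ by (P1). Hence $I(S)$ is a summand of $Z^{g(S)}$, and Lemma \ref{lem:P3} applies. In case (b) all simple submodules of $I(S)/S$ have grade $g(S)$, so $\nabla(S)=S$.
\end{proof}

\section{Classification of lattices with a pure minimal injective coresolution}
Let $L$ be a finite lattice with least element $\hat 0$ and greatest element $\hat 1$, and let $A=KL$. Every $P(y)$ has injective envelope $I(\hat 1)=K[L]$. Therefore
\begin{equation}\label{eq:Z1}
Z^1\cong\bigoplus_{y\in L}K[L\setminus\up y].
\end{equation}
For $x\leq u$ let $M(x,u)=K[\up x\cap\down u]$ be the interval module. It is the submodule of $I(u)$ generated by its component at $x$.

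\begin{lemma}\label{lem:interval}
Let $a,b,u\in L$ satisfy $a\wedge b\leq u$, $a\nleq u$ and $b\nleq u$. Then
\[\Ext^1_A(M(a\wedge b,u),A)=0.\]
\end{lemma}
\begin{proof}
Put $x=a\wedge b$. The group in question is a quotient of $\Hom_A(M(x,u),Z^1)$. By \eqref{eq:Z1} it suffices to show that every map $f\colon M(x,u)\rightarrow K[L\setminus\up y]$ is zero.

Let $v$ be a generator of $M(x,u)$ at $x$, and suppose that $f(v)\neq 0$. Then $x\ngeq y$. Since $a\nleq u$, the path from $x$ to $a$ annihilates $v$, so it annihilates $f(v)$. In $K[L\setminus\up y]$ this can only happen if $a\geq y$. In the same way $b\geq y$. Hence $x=a\wedge b\geq y$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:distributive}
A finite lattice $L$ is distributive if and only if the term $I^1$ in the minimal injective coresolution of $KL$ is $1$-pure.
\end{theorem}
\begin{proof}
Assume that $I^1$ is $1$-pure. Let $u$ be meet-irreducible, that is, $u$ has exactly one upper cover $u^*$. The exact sequence
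\[0\rightarrow P(u^*)\rightarrow P(u)\rightarrow S(u)\rightarrow 0\]
does not split, so $I(u)$ is a summand of $I^1$. Hence $M(x,u)$ has grade one for all $x\leq u$. By Lemma \ref{lem:interval},
\begin{equation}\label{eq:prime}
a\wedge b\leq u\quad\text{implies}\quad a\leq u\ \text{ or }\ b\leq u.
\end{equation}
Send $x\in L$ to the set of meet-irreducible elements $u$ with $x\nleq u$. This map is injective, because every element is the meet of the meet-irreducible elements above it. It takes joins to unions, and by \eqref{eq:prime} it takes meets to intersections. So $L$ is a sublattice of a Boolean lattice and is distributive.

Conversely, let $L$ be distributive, so that $A$ is Auslander regular. The only simple module of grade zero is $S(\hat 1)$. It is projective, so $I(\hat 1)$ is not a summand of $I^1$. No other indecomposable injective module has $S(\hat 1)$ as a composition factor, and thus $I^1\in\Ccal_1$. Every non-zero submodule of $I^1$ therefore lies in $\Ccal_1$ and contains a simple module of grade one. By Theorem \ref{thm:AGfacts}(1) it has grade one.
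\end{proof}

\begin{theorem}\label{thm:lattices}
For a finite lattice $L$ the following are equivalent:
\begin{enumerate}
\item $KL$ has a pure minimal injective coresolution.
\item $I^1$ is $1$-pure and $I^2$ is $2$-pure.
\item $L$ is isomorphic to the lattice of order ideals of an upward-linear poset.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication $(1)\Rightarrow(2)$ is clear, and $(3)\Rightarrow(1)$ is part of Theorem \ref{thm:known}(2).

$(2)\Rightarrow(3)$: By Theorem \ref{thm:distributive}, $L$ is distributive. By Birkhoff's theorem it is the lattice of order ideals of a finite poset $\Pcal$. The upper covers of an order ideal correspond to the minimal elements of its complement. Suppose that some $q\in\Pcal$ has two distinct upper covers $r$ and $s$. Consider the order ideals
\[x=\Pcal\setminus\up q\ \subseteq\ y=\Pcal\setminus(\up r\cup\up s).\]
By Theorem \ref{thm:known}(1), $S(x)$ has grade one and $S(y)$ has grade two. So $I(y)$ is a summand of $I^2$ with a composition factor of grade one. Theorem \ref{thm:AGfacts}(1) gives $\grade I(y)\leq 1$, which contradicts (2).
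\end{proof}

Combining Theorem \ref{thm:distributive} with Theorem \ref{thm:known}(3) removes distributivity from the two-sided statement as well.

\begin{corollary}
A finite lattice $L$ is the lattice of divisors of a natural number if and only if both $KL$ and $(KL)^{op}$ have a pure minimal injective coresolution.
\end{corollary}

\begin{example}\label{ex:diamond}
Let $L$ be the five-element lattice with three atoms. As noted in \cite[Section 5]{GKKM}, all its simple and indecomposable injective modules are perfect. The simple modules have projective dimension two at $\hat 0$, one at the atoms and zero at $\hat 1$. So (P1) and (P2) hold. But $L$ is not distributive, so the coresolution is not pure. Hence (P3) cannot be omitted from Theorem \ref{thm:criterion}.
\end{example}

\section{On purity and the Auslander condition}
We start with the cases in which purity does imply the Auslander condition.

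\begin{theorem}\label{thm:low}
Let $A$ be an Iwanaga-Gorenstein algebra of selfinjective dimension at most two with a pure minimal injective coresolution. Then $A$ is Auslander-Gorenstein.
\end{theorem}
\begin{proof}
All injective modules have projective dimension at most two. By Lemma \ref{lem:standard}(3) it suffices to prove that $\Ext^2_A(I^0,A)$, $\Ext^1_A(I^0,A)$ and $\Ext^2_A(I^1,A)$ vanish.

Let $\Ecal$ be the class of modules $X$ with $\Ext^2_A(X,A)=0$. It is closed under extensions. Since $\Ext^3_A(-,A)=0$, it is also closed under submodules. By (P1) and Lemma \ref{lem:P2}, the module $I^i$ satisfies the hypothesis of Lemma \ref{lem:filtration}. Hence
\begin{equation}\label{eq:ZI}
Z^i\in\Ecal\quad\text{implies}\quad I^i\in\Ecal.
\end{equation}
In particular $I^0\in\Ecal$.

Next we show that $\Ext^1_A(I^0,A)=0$. Choose an idempotent $e$ such that a simple module $S$ satisfies $Se\neq 0$ exactly when $g(S)=0$, and put $B=eAe$. Then $I^0$ is a summand of a sum of copies of $D(Ae)$, so $I^0e$ is an injective $B$-module. Since $I^1\in\Ccal_1$, we have $I^1e=0$ and thus $Ae\cong I^0e$. The right $B$-module $B$ is a summand of $Ae$. It follows that $B$ is selfinjective, and then that $Ae$ is a projective $B$-module.

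Consequently the right adjoint $G=\Hom_B(Ae,-)$ of the exact functor $X\mapsto Xe$ is exact. For every $B$-module $Y$ we have $G(Y)e\cong Y$, and
\begin{equation}\label{eq:adj}
\Ext^j_A(T,G(Y))\cong\Ext^j_B(Te,Y)=0\qquad\text{for all }T\in\Ccal_1\text{ and }j\geq 0.
\end{equation}
From $G(DB)\cong D(Ae)$ we get $I^0\cong G(I^0e)$. A composition series of $I^0e$ thus gives a filtration of $I^0$ with factors of the form $X=G(Se)$, where $S$ is simple of grade zero.

Since $Xe\cong Se$, such a module $X$ has exactly one composition factor of grade zero, namely $S$. By \eqref{eq:adj} its socle is $S$. So $X$ embeds in $\nabla(S)$, and by Lemma \ref{lem:P3} we may regard it as a submodule of $A$. For $T\in\Ccal_1$ the outer terms of the exact sequence
\[\Hom_A(T,A)\rightarrow\Hom_A(T,A/X)\rightarrow\Ext^1_A(T,X)\]
vanish. Thus all simple submodules of $A/X$ have grade zero. So $A/X$ embeds in a sum of copies of $I^0$ and lies in $\Ecal$. We conclude that
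\[\Ext^1_A(X,A)\cong\Ext^2_A(A/X,A)=0.\]
Hence $\Ext^1_A(I^0,A)=0$, and $I^0$ is projective.

Now $Z^1\cong I^0/A$ has projective dimension at most one. So $Z^1\in\Ecal$, and \eqref{eq:ZI} gives $I^1\in\Ecal$.
\end{proof}

The next proposition restricts what a counterexample can look like. The passage from purity to the Auslander condition under extra hypotheses was already considered for noetherian rings in \cite{ASZ2}. Part (2) is in that spirit, and we include it for completeness.

\begin{proposition}\label{prop:restrictions}
Let $A$ have a pure minimal injective coresolution.
\begin{enumerate}
\item If $A$ has finite global dimension, then $I^0$ is projective.
\item If $A^{op}$ also has a pure minimal injective coresolution, then $A$ is Auslander-Gorenstein.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By (P1), the simple modules of grade zero are projective. So none of them is a composition factor of a module $I(S)/S$ with $S$ simple. For $g(S)=0$ this means $\nabla(S)=I(S)$. By Lemma \ref{lem:P3}, $I(S)$ embeds in $A$ and is therefore projective.

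(2) Let $S$ be a simple right module of grade $j$, and put $E=\Ext^j_A(S,A)$. By (P1), $\RHom_A(S,A)\cong E[-j]$. Over an Iwanaga-Gorenstein algebra, $\RHom_A(-,A)$ and $\RHom_{A^{op}}(-,A)$ are mutually inverse dualities of the bounded derived categories. Hence $\RHom_{A^{op}}(E,A)\cong S[-j]$, and $E$ has grade $j$. By Theorem \ref{thm:criterion} for $A^{op}$, all composition factors of $E$ have grade at least $j$.

Let $J$ be the term of degree $i$ in the minimal injective coresolution of the regular left module. Since $J$ is injective,
\[\Tor^A_k(S,J)\cong\Hom_{A^{op}}(\Ext^k_A(S,A),J).\]
If this is non-zero, then $k=j$ and $E$ has a composition factor of grade $i$, so $k\leq i$. As $S$ was arbitrary, $\pdim J\leq i$. Thus $A^{op}$ is Auslander-Gorenstein. The hypothesis is symmetric, so the same holds for $A$.
\end{proof}

In the next two examples the Auslander condition fails at $I^1$, the first place allowed by Proposition \ref{prop:restrictions}. In each table, the columns numbered $0,1,\dots$ describe the minimal injective coresolution of $P(x)$. Column $i$ lists the vertices $y$ such that $I(y)$ is a summand of the term in degree $i$, and all multiplicities are one. The tables are verified in the appendix.

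\begin{example}\label{ex:ten}
Let $A$ be given by the quiver
\[\begin{tikzcd}[row sep=small]
1 \arrow[r]\arrow[dr] & 2 \arrow[dr] & & 9 & & \\
0 \arrow[r] & 3 \arrow[r]\arrow[drr] & 4 \arrow[r]\arrow[ur] & 5 \arrow[r] & 6 \arrow[r] & 8\\
 & & & 7 \arrow[urr] & &
\end{tikzcd}\]
with the following relations, where a path is written as its sequence of vertices:
\[(124)=(134),\qquad (34568)=(378),\qquad (249)=(037)=(0345)=0.\]
Up to relabelling, $A$ arises from the algebra in \cite[Section 2]{WHL} by deleting one source vertex and subdividing one arrow. Each $P(x)$ and each $I(x)$ has the form $K[C]$, and the table gives the set $C$.
\[\begin{array}{c|l|l||c|c|c|c}
x & P(x) & I(x) & 0 & 1 & 2 & 3\\ \hline
0 & 0349 & 0 & 9 & & & \\
1 & 12345678 & 1 & 8 & & & \\
2 & 24568 & 12 & 8 & 7 & & \\
3 & 3456789 & 013 & 8,9 & 4 & & \\
4 & 45689 & 01234 & 8,9 & 4,7 & 1 & \\
5 & 568 & 12345 & 8 & 4,7 & 3 & \\
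6 & 68 & 123456 & 8 & 5,7 & 3 & 0\\
7 & 78 & 137 & 8 & 6 & & \\
8 & 8 & 12345678 & 8 & 6,7 & 3 & 0\\
9 & 9 & 0349 & 9 & 4 & 2 &
\end{array}\]
The quiver is acyclic, so the table shows that $A$ has global dimension three. Each $I(y)$ occurs in a single degree, which is (P1). The simple modules have grade zero at $8,9$, grade one at $4,5,6,7$, grade two at $1,2,3$ and grade three at $0$. These grades weakly decrease along arrows, which is (P2).

Every $I(y)$ with $y\neq 5$ is the last term of some row. The only arrow ending in $5$ starts at $4$, which has the same grade. By Corollary \ref{cor:test}, $A$ has a pure minimal injective coresolution.

On the other hand, the summand $I(5)$ of $I^1$ has projective cover $P(1)$ with kernel $K[\{6,7,8\}]$. So its minimal projective resolution is
\[0\rightarrow P(8)\rightarrow P(6)\oplus P(7)\rightarrow P(1)\rightarrow I(5)\rightarrow 0.\]
Hence $\pdim I^1\geq 2$, and $A$ is not Auslander regular.
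\end{example}

In this example $I(5)$ is not perfect. Together with Example \ref{ex:diamond}, this shows that both implications of \cite[Theorem 1.2]{GKKM} fail if Auslander regularity is weakened to finite global dimension. The next example shows that Theorem \ref{thm:B} is special to lattices: for general posets, purity does not imply Auslander regularity.

\begin{example}\label{ex:poset}
Take the subsets of $\{1,2,3,4\}$ other than $12$ and $34$, ordered by reverse inclusion. Add two elements $a$ and $b$ with $1,2<a<\emptyset$ and $3,4<b<\emptyset$. The resulting poset $\Pcal$ has sixteen elements:
\[\begin{tikzpicture}[xscale=1.5,yscale=0.95]
\node (bot) at (0,0) {$1234$};
\node (t123) at (-1.5,1) {$123$};
\node (t134) at (-0.5,1) {$134$};
\node (t234) at (0.5,1) {$234$};
\node (t124) at (1.5,1) {$124$};
\node (p13) at (-1.5,2.3) {$13$};
\node (p14) at (-0.5,2.3) {$14$};
\node (p23) at (0.5,2.3) {$23$};
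\node (p24) at (1.5,2.3) {$24$};
\node (s1) at (-1.5,3.6) {$1$};
\node (s2) at (-0.5,3.6) {$2$};
\node (s3) at (0.5,3.6) {$3$};
\node (s4) at (1.5,3.6) {$4$};
\node (a) at (-1,4.6) {$a$};
\node (b) at (1,4.6) {$b$};
\node (top) at (0,5.5) {$\emptyset$};
\foreach \s/\t in {bot/t123,bot/t134,bot/t234,bot/t124,t123/p13,t123/p23,t134/p13,t134/p14,t234/p23,t234/p24,t124/p14,t124/p24,p13/s1,p13/s3,p14/s1,p14/s4,p23/s2,p23/s3,p24/s2,p24/s4,s1/a,s2/a,s3/b,s4/b,a/top,b/top}
  \draw[->] (\s) -- (\t);
\end{tikzpicture}\]
The permutations that preserve the partition $\{12,34\}$ act on $\Pcal$. The table has one row for each orbit.
\[\begin{array}{c||c|c|c|c|c}
x & 0 & 1 & 2 & 3 & 4\\ \hline
1234 & \emptyset & & & & \\
234 & \emptyset & 1 & & & \\
24 & \emptyset & 1,3 & 13 & & \\
1 & \emptyset & 2,b & 23,24 & 234 & \\
a & \emptyset & 1,2,b & 13,14,23,24 & 134,234 & \\
\emptyset & \emptyset & a,b & 13,14,23,24 & 123,124,134,234 & 1234
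\end{array}\]
So $K\Pcal$ has global dimension four and satisfies (P1). The simple module at a subset $X$ has grade $|X|$, and $S(a)$ and $S(b)$ have grade one. This gives (P2).

By symmetry, $I(X)$ is a last term for every subset $X$ in $\Pcal$. The arrows ending in $a$ or $b$ start at vertices of grade one. By Corollary \ref{cor:test}, $K\Pcal$ has a pure minimal injective coresolution.

The summand $I(a)$ of $I^1$ has first syzygy $K[\{3,4,b,\emptyset\}]$. This module has a simple socle and a top of length two, so it is not projective. Hence $K\Pcal$ is not Auslander regular.
\end{example}

To reach all higher dimensions we use tensor products over $K$.

\begin{lemma}\label{lem:tensor}
Let $A$ and $A'$ be quiver algebras with acyclic quivers and pure minimal injective coresolutions, of global dimensions $d$ and $d'$. Then $A\otimes A'$ has global dimension $d+d'$ and a pure minimal injective coresolution.
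\end{lemma}
\begin{proof}
The algebra $A\otimes A'$ has an acyclic quiver. Its simple modules are the tensor products $S\otimes S'$ of simple modules, with injective envelopes $I(S)\otimes I(S')$. The socle of a tensor product of modules is the tensor product of their socles.

The tensor product of the two minimal coresolutions is an injective coresolution of $A\otimes A'$ of length $d+d'$. In it, $I(S)\otimes I(S')$ occurs only in degree $k=g(S)+g(S')$. So it is minimal, (P1) holds, and $g(S\otimes S')=k$. Condition (P2) follows from Lemma \ref{lem:P2}.

Let $N=\nabla(S\otimes S')$. The simple submodules of $I(S)/\nabla(S)$ have grade at most $g(S)$. Hence those of $(I(S)/\nabla(S))\otimes I(S')$ have grade at most $k$. The image of $N$ in this module is a quotient of $N/\soc N\in\Ccal_{k+1}$, so it is zero. Arguing likewise in the second factor, we find
\[N\subseteq(\nabla(S)\otimes I(S'))\cap(I(S)\otimes\nabla(S'))=\nabla(S)\otimes\nabla(S').\]
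By Lemma \ref{lem:P3}, the last module embeds in the tensor product of the cycles of degrees $g(S)$ and $g(S')$ in the two coresolutions. This tensor product consists of cycles of degree $k$. Another application of Lemma \ref{lem:P3} gives (P3).
\end{proof}

\begin{theorem}\label{thm:counter}
For every field $K$ and every $n\geq 3$ there is a connected $K$-algebra of global dimension $n$ with a pure minimal injective coresolution and $\pdim I^1\geq 2$. For $n\geq 4$ there is such an algebra that is the incidence algebra of a poset with a least and a greatest element.
\end{theorem}
\begin{proof}
For $n=3$ take Example \ref{ex:ten}. For $n\geq 4$ let $\Pcal$ be the poset of Example \ref{ex:poset}, and let $L$ be the product of $n-4$ two-element chains. The incidence algebra of a two-element chain has global dimension one and a pure minimal injective coresolution. By Lemma \ref{lem:tensor}, $K(\Pcal\times L)\cong K\Pcal\otimes KL$ has global dimension $n$ and a pure minimal injective coresolution.

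The injective module at $(a,\hat 1)$ is a summand of $I^1$. Its first syzygy is $K[\{3,4,b,\emptyset\}\times L]$. This module again has a simple socle and a top of length two, so it is not projective.
\end{proof}

Theorem \ref{thm:criterion} decides purity for any given poset by a finite computation. We do not obtain a combinatorial list of all such posets, which is asked for in \cite[Problem 3.9]{GKKM}. Also, if Theorem \ref{thm:C} is restricted to incidence algebras, one dimension remains undecided.

\begin{question}
Is every incidence algebra of global dimension three with a pure minimal injective coresolution Auslander regular?
\end{question}

\section{Appendix: Verifying the injective coresolutions in the examples}
In both tables, consecutive terms of a row have no indecomposable summand in common. So the coresolutions are minimal once they are known to be exact.

Suppose that $C\cap C'$ is closed under predecessors in $C$ and under successors in $C'$. Then there is a \emph{canonical map} $K[C]\rightarrow K[C']$, which is the identity on $C\cap C'$ and zero elsewhere. If $C'$ and $C''$ are closed under predecessors in $C'\cup C''$, the canonical maps, with one sign changed, form an exact sequence
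\begin{equation}\label{eq:MV}
0\rightarrow K[C'\cup C'']\rightarrow K[C']\oplus K[C'']\rightarrow K[C'\cap C'']\rightarrow 0.
\end{equation}

\subsection*{The algebra of Example \ref{ex:ten}}
The supports of the modules $P(x)$ and $I(x)$ are read off from the relations. All maps below are canonical up to sign.
\begin{itemize}
\item Rows $0,1,2,7$. We have $P(0)=I(9)$, $P(1)=I(8)$, $I(8)/P(2)=I(7)$ and $I(8)/P(7)=I(6)$.

\item Row $9$. The module $I(9)/P(9)=K[034]$ is a submodule of $I(4)$ with quotient $K[12]=I(2)$.

\item Rows $6,8$. We have $I(8)/P(6)=K[123457]$ and $I(8)/P(8)=K[1234567]$. Apply \eqref{eq:MV} with $C''=137$ and with $C'=12345$, respectively $C'=123456$. In both cases the cokernel is $K[13]$. This is a submodule of $I(3)$ with quotient $I(0)$.

\item Row $3$. The map $P(3)\rightarrow I(8)\oplus I(9)$ is injective. The images of $I(8)$ and $I(9)$ in $I(4)$ are $K[1234]$ and $K[034]$, so $I(8)\oplus I(9)\rightarrow I(4)$ is surjective. The two composites $P(3)\rightarrow I(4)$ agree, so changing one sign gives a complex. It is exact because the dimensions are $7$, $12$ and $5$.

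\item Row $4$. Extend the surjection in row $3$ by the map $I(8)\rightarrow I(7)$ to a map $I(8)\oplus I(9)\rightarrow I(4)\oplus I(7)$. By row $3$, its kernel and cokernel are those of $P(3)\rightarrow I(7)$. The latter map has image $K[37]$, kernel $P(4)$ and cokernel $I(1)$.

\item Row $5$. The kernel of $I(8)\rightarrow I(4)\oplus I(7)$ is $K[568]=P(5)$. The map $I(4)\rightarrow I(3)$ is surjective, and the composites $I(8)\rightarrow I(3)$ through $I(4)$ and through $I(7)$ agree. This gives a complex $P(5)\rightarrow I(8)\rightarrow I(4)\oplus I(7)\rightarrow I(3)$. It is exact because the dimensions are $3$, $8$, $8$ and $3$.
\end{itemize}

\subsection*{The poset of Example \ref{ex:poset}}
Write $D_x=\down x$, so that $I(x)=K[D_x]$. Each $P(x)$ embeds in $I(\emptyset)=K[\Pcal]$ with cokernel $K[\Pcal\setminus\up x]$. For $x=1234,\,234,\,24,\,1,\,a,\,\emptyset$ the set $\Pcal\setminus\up x$ is, in this order, empty or equal to
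\[D_1,\qquad D_1\cup D_3,\qquad D_2\cup D_b,\qquad D_1\cup D_2\cup D_b,\qquad D_a\cup D_b.\]
This settles the first two rows. The third follows from \eqref{eq:MV} and $D_1\cap D_3=D_{13}$.

For $i\in\{1,2\}$ we have $D_i\cap D_b=D_{i3}\cup D_{i4}$. So \eqref{eq:MV} gives an exact sequence
\begin{equation}\label{eq:ib}
0\rightarrow K[D_i\cap D_b]\rightarrow I(i3)\oplus I(i4)\rightarrow I(i34)\rightarrow 0.
\end{equation}
The row for $x=1$ is obtained by splicing \eqref{eq:MV} for $D_2\cup D_b$ with \eqref{eq:ib} for $i=2$.

For $x=a$ consider the sequence
\begin{multline*}
0\rightarrow K[D_1\cup D_2\cup D_b]\rightarrow I(1)\oplus I(2)\oplus I(b)\\
\rightarrow K[D_1\cap D_b]\oplus K[D_2\cap D_b]\rightarrow 0,
\end{multline*}
whose last non-zero map is $(u_1,u_2,v)\mapsto(u_1-v,u_2-v)$. At a vertex in $D_b$ this map is surjective with the diagonal as its kernel. A vertex outside $D_b$ lies in at most one of $D_1$ and $D_2$, because $12\notin\Pcal$. So the sequence is exact at every vertex. Splicing it with the two sequences \eqref{eq:ib} gives the row for $x=a$.

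For $x=\emptyset$, first apply \eqref{eq:MV} to $D_a\cup D_b$. The cokernel is supported on
\[D_a\cap D_b=(D_1\cup D_2)\cap(D_3\cup D_4).\]
By \eqref{eq:MV}, the module $K[D_1\cup D_2]$ has the coresolution $K[D_1]\oplus K[D_2]\rightarrow K[D_1\cap D_2]$, and $K[D_3\cup D_4]$ has a similar one. Form the tensor product of these two complexes vertex by vertex. Since the vertexwise tensor product of $K[C]$ and $K[C']$ is $K[C\cap C']$, the result is a coresolution of $K[D_a\cap D_b]$. Its terms are those in degrees $2$, $3$ and $4$ of the last row.

\end{document}
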